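\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\lct}{lct}
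\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Universality for $F$-pure thresholds of isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schwede asked when $p$ must divide the denominator of an $F$-pure threshold that differs from the log canonical threshold, and Hern\'andez asked when this denominator must be a power of $p$. For a homogeneous isolated singularity and large $p$, it is always a power of $p$. We show that, without homogeneity, the answer encodes the arithmetic of arbitrary varieties. For every scheme $Z$ of finite type over $\ZZ$, we construct an isolated hypersurface singularity over $\ZZ$ and compute its $F$-pure threshold at all large primes. For $p\equiv 2 \bmod 3$, the denominator is $p^2$ if $p$ divides $\#Z(\FF_p)$, and is prime to $p$ otherwise. The same construction detects the weak ordinarity of any smooth projective variety over $\QQ$. It also shows that the $\m$-adic semicontinuity of $F$-pure thresholds is not uniform in $p$.
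\end{abstract}

\maketitle

\section{Introduction}

This article concerns the way in which the $F$-pure threshold of a fixed polynomial depends on the characteristic. Let $f$ be a nonzero polynomial with integer coefficients that vanishes at the origin, and let $f_p$ be its reduction modulo $p$. The $F$-pure threshold $\fpt(f_p)$ of Takagi and Watanabe \cite{TW} measures the singularity of $f_p$ at the origin by means of the Frobenius map. Its counterpart in characteristic zero is the log canonical threshold $\lct(f)$ at the origin. By \cite[Theorems 3.3 and 3.4]{MTW},
\begin{equation}\label{limit}
\fpt(f_p)\le \lct(f) \text{ for } p\gg 0, \qquad\text{and}\qquad \lim_{p\to\infty}\fpt(f_p)=\lct(f).
\end{equation}

Equality is conjectured to hold for infinitely many $p$ \cite[Conjecture 3.6]{MTW}, but it often fails for infinitely many others. Two questions about the latter primes are recorded by Hern\'andez, N\'u\~nez-Betancourt, Witt, and Zhang in \cite{HNWZ}. Schwede asked when $p$ must divide the denominator of $\fpt(f_p)$, and Hern\'andez asked when this denominator must be a power of $p$. Extending work of Bhatt and Singh \cite{BS}, the authors of \cite{HNWZ} prove that it is a power of $p$ at every large prime with $\fpt(f_p)\neq\lct(f)$, provided that $f$ has an isolated singularity and is homogeneous for some positive grading \cite[Theorem 3.5]{HNWZ}.

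The denominator can also be prime to $p$. The first example is \cite[Example 4.5]{MTW}, and Canton, Hern\'andez, Schwede, and Witt found the family $x_1^d+\cdots+x_n^d+(x_1\cdots x_n)^{d-2}$, with $p\equiv -1 \bmod d$ \cite[Theorem A]{CHSW}. These examples are governed by congruences on $p$, so one might hope for a simple criterion in general. Our main result shows that a criterion for isolated singularities would have to decide whether $p$ divides the number of points on an arbitrary variety.

\begin{theoremA}[cf.\ Theorem \ref{Universal} and Proposition \ref{Counts}]
Let $Z$ be any scheme of finite type over $\ZZ$. There is a polynomial $f$ with integer coefficients and an isolated singularity at the origin such that $\lct(f)=\frac12$ and, for all $p\gg0$,
\[
\fpt(f_p)=
\begin{cases}
\dfrac12 & \text{if } p\equiv 1 \bmod 3,\\[2ex]
\dfrac12-\dfrac1{2(p-1)} & \text{if } p\equiv 2 \bmod 3 \text{ and } p\nmid \#Z(\FF_p),\\[2ex]
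\dfrac12-\dfrac1{2p}-\dfrac1{p^2} & \text{if } p\equiv 2 \bmod 3 \text{ and } p\mid \#Z(\FF_p).
\end{cases}
\]
\end{theoremA}

In lowest terms, the last two values have denominators $2(p-1)$ and $p^2$. The three values do not depend on $Z$. All of the arithmetic lies in which of them occurs. Theorem A is thus a universality theorem, in the spirit of those of Belkale and Brosnan for graph hypersurfaces \cite{BB} and of Vakil for moduli spaces \cite{Vakil}.

It is known that $F$-pure thresholds detect the ordinarity of certain special varieties, such as elliptic curves \cite[Example 4.6]{MTW} and Calabi--Yau hypersurfaces \cite{BS}. Recall that a smooth projective variety $V$ over $\FF_p$ is \emph{weakly ordinary} if Frobenius acts bijectively on every $H^i(V,\cO_V)$. Musta\c{t}\u{a} and Srinivas related the weak ordinarity of arbitrary varieties to the comparison of test ideals with multiplier ideals at all exponents \cite{MS,Mus}. We show that, for half of all primes, it can be read from the $F$-pure threshold of one isolated singularity.

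\begin{theoremB}[cf.\ Theorem \ref{HW}]
Let $V$ be any smooth, projective, geometrically connected variety over $\QQ$. There is a polynomial $f$ with integer coefficients and an isolated singularity at the origin such that, for all large $p\equiv 2 \bmod 3$, the reduction $V_p$ is weakly ordinary if and only if $p$ does not divide the denominator of $\fpt(f_p)$.
\end{theoremB}

In fact, weak ordinarity may be replaced by any Zariski open condition, defined over $\QQ$, on the Hasse--Witt matrices of $V$.

Our last result concerns perturbations. Let $\m$ be the ideal of the origin. Sato proved the ascending chain condition for $F$-pure thresholds in fixed dimension and characteristic \cite{Sato}. It follows that for each $f$ and $p$, there is an $N$ such that $\fpt(f_p+g)\ge\fpt(f_p)$ for all $g\in\m^N$. For isolated singularities, one even has equality \cite{HNW}, and for the homogeneous ones treated in \cite[Theorem E]{HNWZ}, the integer $N$ is independent of $p$. We show that no such uniformity holds for general polynomials.

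\begin{theoremC}[cf.\ Theorem \ref{Perturb}]
There is a polynomial $f$ with integer coefficients, in ten variables, with the following property. For every prime $p\ge 11$ with $p\equiv 2 \bmod 3$, there exists $g\in\m^p$ such that $\fpt(f_p+g)<\fpt(f_p)$.
\end{theoremC}

The proofs have two parts. We first show that point counts and Hasse--Witt entries can be written as the constant term of $L^{(p+1)/2}$, where $L$ is a Laurent polynomial whose exponents lie between $-8$ and $8$. We then build a polynomial whose $F$-pure threshold tests this constant term in its second base $p$ digit. To control the first digit, we borrow a device from the examples of \cite{CHSW}: a monomial of higher order which, for congruence reasons, must be used exactly once.

We do not settle \cite[Conjecture 3.6]{MTW} or the weak ordinarity conjecture. Our results describe what can happen at the primes where the two thresholds differ.

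\subsection*{Notation}
If $\m$ is the ideal generated by the variables of a polynomial ring over $\FF_p$, then $\m^{[p^e]}$ is the ideal generated by their $p^e$-th powers. For $0\ne f\in\m$, we set
\[
\nu_f(p^e)=\max\{N : f^N\notin\m^{[p^e]}\} \qquad\text{and}\qquad \fpt(f)=\lim_{e\to\infty}\frac{\nu_f(p^e)}{p^e}.
\]
By \cite[Proposition 1.9]{MTW}, we have $\nu_f(p^e)=\lceil p^e\fpt(f)\rceil-1$. Equivalently,
\begin{equation}\label{criterion}
f^N\in\m^{[p^e]} \iff \fpt(f)\le N/p^e.
\end{equation}
We write $\CT$ for the constant term of a Laurent polynomial. Subscripts indicate that the constant term is taken in certain variables only. We reduce objects defined over $\QQ$ modulo all large primes without further comment.

\section{Basics of constant term sequences}

We work in the $\QQ$-algebra $\prod_p\FF_p\big/\bigoplus_p\FF_p$. In other words, two sequences $(c_p)$ with $c_p\in\FF_p$ are identified if they agree for $p\gg0$. The following subset is an elementary relative of the ring of finite periods studied by Rosen \cite{Rosen}.

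\begin{definition}
A triple $(\alpha,\beta,H)$ of Laurent polynomials over $\QQ$, in finitely many variables, \emph{represents} the sequence
\[
c_p=\CT\big(\alpha^p\beta H^{p-1}\big)\bmod p.
\]
We write $\cP$ for the set of sequences represented by some triple. A triple is \emph{narrow} if, in every monomial of $\alpha$, $\beta$, and $H$, each variable has exponent between $-1$ and $2$.
\end{definition}

We begin with two identities. In each, $B$ is an arbitrary commutative $\FF_p$-algebra.

\begin{lemma}\label{Sum}
If $\alpha_i,\beta_i,H_i\in B$ for $i=1,2$, and $\sigma$ is a variable, then
\[
\CT_\sigma\Big((\alpha_1+\sigma^{-1}\alpha_2)^p(\beta_1+\sigma\beta_2)(H_1+\sigma H_2)^{p-1}\Big)
=\alpha_1^p\beta_1H_1^{p-1}+\alpha_2^p\beta_2H_2^{p-1}.
\]
\end{lemma}

\begin{proof}
The product of the first two factors is
\[
\alpha_1^p\beta_1+\sigma\alpha_1^p\beta_2+\sigma^{-p}\alpha_2^p\beta_1+\sigma^{1-p}\alpha_2^p\beta_2 .
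\]
The third factor is a polynomial in $\sigma$ of degree at most $p-1$. Its coefficients in degrees $0$ and $p-1$ are $H_1^{p-1}$ and $H_2^{p-1}$.
\end{proof}

\begin{corollary}\label{Algebra}
The set $\cP$ is a $\QQ$-algebra.
\end{corollary}

\begin{proof}
The triple $(1,\gamma,1)$ represents the constant $\gamma\in\QQ$, and Lemma \ref{Sum} handles sums. To represent a product, write the two triples in disjoint sets of variables and multiply them entry by entry.
\end{proof}

\begin{lemma}\label{Half}
Suppose that $p$ is odd. Given $\alpha,\beta,H\in B$ and variables $s$ and $u$, set
\begin{equation}\label{defL}
P=\alpha s^{-1}(1-2u^{-2})+2\beta s \qquad\text{and}\qquad L=P^2(1+s^2H^2)(1+u^2).
\end{equation}
Then $\CT_{s,u}\big(L^{(p+1)/2}\big)=\alpha^p\beta H^{p-1}$.
\end{lemma}

\begin{proof}
Set $k=(p+1)/2$ and $Q=P\,(1+s^2H^2)^k(1+u^2)^k$. Then
\[
L^k=P^pQ=\big(\alpha^ps^{-p}-2\alpha^ps^{-p}u^{-2p}+2\beta^ps^p\big)\,Q.
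\]
In $Q$, the exponents of $u$ are at most $p+1<2p$, and those of $s$ are at least $-1$. Hence the constant term of $L^k$ is $\alpha^p$ times the coefficient of $s^pu^0$ in $Q$. The first summand of $P$ contributes nothing to this coefficient, since
\[
\CT_u\big((1-2u^{-2})(1+u^2)^k\big)=1-2k=0.
\]
The second summand contributes $2\beta\binom{k}{k-1}H^{2k-2}=\beta H^{p-1}$.
\end{proof}

Next, we bound the exponents in a triple, at the cost of adding variables.

\begin{notation}\label{Cartier}
Let $t=(t_1,\dots,t_m)$ and $T=t_1\cdots t_m$. The \emph{Cartier operator} $C$ on $\FF_p[t]$ is the $\FF_p$-linear map that sends $t^{pj}T^{p-1}$ to $t^j$ for each $j\in\ZZ_{\ge0}^m$, and sends all other monomials to zero. It satisfies $C(h^p\Phi)=hC(\Phi)$. For a Laurent polynomial $\alpha$ and polynomials $\beta$ and $G$ over $\FF_p$, comparing monomials gives
\begin{equation}\label{CTC}
\CT\big(\alpha^p\beta\,(G/T)^{p-1}\big)=\CT\big(\alpha\cdot C(\beta G^{p-1})\big).
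\end{equation}
\end{notation}

\begin{lemma}\label{CartierForm}
A sequence belongs to $\cP$ if and only if it has the form
\[
c_p=\lambda\big(C(\beta G^{p-1})\big)
\]
for some $\beta,G\in\QQ[t]$ and some $\QQ$-linear map $\lambda\colon\QQ[t]\to\QQ$.
\end{lemma}

\begin{proof}
The degree of $C(\beta G^{p-1})$ is at most $\delta=\max\{\deg\beta,\deg G\}$. Thus only finitely many of the values $\lambda(t^j)$ matter, and the formula makes sense for $p\gg0$. By \eqref{CTC}, the sequence is represented by $(\alpha,\beta,G/T)$, where $\alpha=\sum_{|j|\le\delta}\lambda(t^j)t^{-j}$.

Conversely, replacing $(\alpha,\beta,H)$ by $(T^{-N}\alpha,T^N\beta,T^NH)$ does not change $\alpha^p\beta H^{p-1}$. We may therefore assume that $\beta$ and $H$ are polynomials. Now apply \eqref{CTC} with $G=TH$, and set $\lambda(\Phi)=\CT(\alpha\Phi)$.
\end{proof}

\begin{lemma}\label{Narrow}
Every sequence in $\cP$ is represented by a narrow triple.
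\end{lemma}

\begin{proof}
We first claim that if $v$ is a new variable, $h\in\FF_p[t]$, and $\Phi\in\FF_p[t,v]$, then
\begin{equation}\label{restrict}
C\big(\Phi\cdot(v-h)^{p-1}\big)\big|_{v=h}=C\big(\Phi(t,h)\big),
\end{equation}
where the operator on the left is taken in the variables $t,v$, and that on the right in $t$. If $\Phi=(v-h)\Psi$, then both sides vanish, since $C((v-h)^p\Psi)=(v-h)C(\Psi)$. If $\Phi\in\FF_p[t]$, then only the term $v^{p-1}$ of $(v-h)^{p-1}$ contributes on the left, and both sides equal $C(\Phi)$. Every $\Phi$ is a sum of polynomials of these two types, so \eqref{restrict} holds.

Now write $c_p=\lambda(C(\beta G^{p-1}))$ as in Lemma \ref{CartierForm}. Choose a straight-line program that computes $\beta$ and $G$. By this we mean new variables $v_1,\dots,v_r$ and assignments $v_i=h_i$, where each $h_i$ is a rational constant, an earlier variable, or the sum or product of two distinct earlier variables. The variables $t$ count as earlier than every $v_i$. Successive substitution defines a map $\pi\colon\QQ[t,v_1,\dots,v_r]\to\QQ[t]$, and we require that $\pi(v_{r-1})=\beta$ and $\pi(v_r)=G$. By inserting assignments that copy a variable, we may arrange that each variable occurs in at most two of the $h_i$, and that $v_r$ occurs in none.

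Set $G'=v_r\prod_{i=1}^r(v_i-h_i)$. This polynomial has degree at most $3$ in each variable. Applying \eqref{restrict} to $v_r,\dots,v_1$ in turn gives
\[
c_p=(\lambda\circ\pi)\big(C(v_{r-1}\,(G')^{p-1})\big)\qquad\text{for } p\gg0.
\]
Each exponent in $v_{r-1}(G')^{p-1}$ is at most $3p-2$, so its image under $C$ is a combination of squarefree monomials. Let $\alpha'=\sum_M\lambda(\pi(M))M^{-1}$, where $M$ runs over the squarefree monomials, and let $T'$ be the product of all the variables. By \eqref{CTC}, the narrow triple $(\alpha',v_{r-1},G'/T')$ represents $(c_p)$.
\end{proof}

\section{$F$-pure thresholds of isolated singularities: A discussion}

We now introduce our polynomials and state the main results. The proofs are given in Section \ref{Details}.

\begin{setup}\label{Setup}
Let $L$ be a Laurent polynomial in $t_1,\dots,t_m$, with $m\ge1$, in which every exponent lies between $-8$ and $8$. We use variables $y_1,y_2,z,x_1,\dots,x_{2m}$, and write
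\[
Y=y_1y_2,\qquad X=x_1\cdots x_{2m},\qquad \Lambda=L\Big(\frac{x_1}{x_2},\frac{x_3}{x_4},\dots,\frac{x_{2m-1}}{x_{2m}}\Big).
\]
Thus $\Lambda$ is homogeneous of degree zero in the $x_i$, and $X^8\Lambda$ is a polynomial. Define
\[
f_L=y_1^6+y_2^6+(Yz)^4+(zX)^6+X^8\Lambda.
\]
We assign the weights
\[
\wt y_1=\wt y_2=\frac16,\qquad \wt z=\frac1{24},\qquad \wt x_i=\frac1{16m},
\]
whose sum is $\frac12$. The summand $(Yz)^4$ has weight $\frac32$, and the other four summands have weight $1$. Finally, we set $f=f_L+g$, where $g$ is any polynomial whose monomials all have weight at least $3$.
\end{setup}

\begin{theorem}\label{Main}
Adopt Setup \ref{Setup} with coefficients in $\FF_p$, where $p\ge7$.
\begin{enumerate}
\item If $p\equiv1\bmod 3$, then $\fpt(f)=\frac12$.
\item If $p\equiv2\bmod 3$ and $\CT(L^{(p+1)/2})\neq0$, then
\[
\fpt(f)=\frac12-\frac1{2(p-1)}.
\]
\item If $p\equiv2\bmod 3$ and $\CT(L^{(p+1)/2})=0$, then
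\[
\fpt(f)\le\frac12-\frac1{2p}-\frac1{p^2}.
\]
Equality holds if some monomial of $L^{(p+1)/2}$ has all of its exponents in $\{-1,0,1\}$.
\end{enumerate}
\end{theorem}

Together with the preceding section, this yields the general form of Theorem A.

\begin{theorem}\label{Universal}
For every $(c_p)\in\cP$, there is a polynomial $f$ with integer coefficients, whose zero set in characteristic zero is singular exactly at the origin, such that $\lct(f)=\frac12$ and, for all $p\gg0$,
\[
\fpt(f_p)=
\begin{cases}
\frac12 & \text{if } p\equiv 1 \bmod 3,\\[1ex]
\frac12-\frac1{2(p-1)} & \text{if } p\equiv 2 \bmod 3 \text{ and } c_p\neq0,\\[1ex]
\frac12-\frac1{2p}-\frac1{p^2} & \text{if } p\equiv 2 \bmod 3 \text{ and } c_p=0.
\end{cases}
\]
\end{theorem}

\begin{remark}[The two expansions]\label{Expansions}
Set $A=(p-2)(p+1)/2$. The last two values above are $A/(p^2-1)$ and $A/p^2$, and $p\nmid A$. Their non-terminating base $p$ expansions are
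\[
.\ \overline{\tfrac{p-3}{2}:p-1} \qquad\text{and}\qquad .\ \tfrac{p-3}{2}:p-2:\overline{p-1},
\]
where colons separate digits and a bar marks the repeating block. The first digit is decided by the first four summands of $f_L$. The summand $X^8\Lambda$ takes effect in the second digit, where it is used exactly $(p+1)/2$ times.
\end{remark}

\begin{remark}[On the congruence condition]
Both values that occur for $p\equiv2\bmod3$ differ from $\lct(f)$. If \cite[Conjecture 3.6]{MTW} holds, then any dichotomy between such values must leave out infinitely many primes.
\end{remark}

\section{$F$-pure thresholds of isolated singularities: Examples}

\begin{example}[A congruence]
Take $L=t+t^{-1}$, so that
\[
f_L=y_1^6+y_2^6+(y_1y_2z)^4+(zx_1x_2)^6+x_1^9x_2^7+x_1^7x_2^9 .
\]
If $k=(p+1)/2$ is even, then the constant term of $L^k$ is $\binom{k}{k/2}$, which is nonzero modulo $p$. If $k$ is odd, then the constant term vanishes and the coefficient of $t$ does not. For $p\ge7$, Theorem \ref{Main} gives the following.
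\begin{itemize}
\item If $p\equiv1$ or $7\bmod12$, then $\fpt(f_L)=\frac12$.
\item If $p\equiv11\bmod12$, then $\fpt(f_L)=\frac12-\frac1{2(p-1)}$.
\item If $p\equiv5\bmod12$, then $\fpt(f_L)=\frac12-\frac1{2p}-\frac1{p^2}$.
\end{itemize}
\end{example}

\begin{example}[Roots of a polynomial]
Let $h\in\ZZ[t]$ be nonconstant, and apply Theorem A to $Z=\operatorname{Spec}\ZZ[t]/(h)$. For large $p\equiv2\bmod3$, the prime $p$ divides the denominator of $\fpt(f_p)$ exactly when $h$ has no root in $\FF_p$. The splitting field of $h$ is arbitrary, and in particular it need not be abelian.
\end{example}

\begin{example}[An infinite set of density zero]
Apply Theorem A to the affine curve $Z$ given by $y^2+xy+y=x^3$. The corresponding elliptic curve has $j$-invariant $23^3/26$, so it has no complex multiplication. For large $p$, it is supersingular if and only if $p\mid\#Z(\FF_p)$. In that case it has $p+1$ points. Since $(0,0)$ has order $3$, this forces $p\equiv2\bmod3$.

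Thus, up to finitely many exceptions, the primes $p$ that divide the denominator of $\fpt(f_p)$ are the supersingular primes of this curve. They form an infinite set \cite{Elkies} of density zero \cite{Serre}, although $\fpt(f_p)\ne\lct(f)$ for half of all primes.
\end{example}

\section{$F$-pure thresholds of isolated singularities: Details}\label{Details}

\subsection{Computing the first two digits}

For use in Section \ref{Madic}, we allow the coefficients in Setup \ref{Setup} to lie in any commutative $\FF_p$-algebra $B$.

\begin{notation}
Let $S=B[y_1,y_2,z,x_1,\dots,x_{2m}]$, and let $\n$ be the ideal generated by these variables. Let $E$ be the quotient of the ring of Laurent polynomials in these variables by the $B$-span of the monomials having some nonnegative exponent. This is the top local cohomology module of $S$ with support in $\n$. The classes of the monomials whose exponents are all negative form a $B$-basis of $E$.

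We write $[h]$ for the class of $h$, and define the Frobenius map on $E$ by $F[h]=[h^p]$. Set $\eta=[1/(YzX)]$. For $h\in S$ and $c\in B$,
\begin{equation}\label{translate}
h\,F^e(\eta)=c\,\eta\iff h\equiv c\,(YzX)^{p^e-1}\bmod\n^{[p^e]}.
\end{equation}
The class $\eta$ has weight $-\frac12$, and every other basis element has smaller weight.
\end{notation}

The following observation is standard; compare \cite[Section 2]{CHSW}.

\begin{lemma}\label{Periodic}
Suppose that $B=\FF_p$, and that $f^NF^e(\eta)$ is a nonzero multiple of $\eta$. Then $\fpt(f)=N/(p^e-1)$.
\end{lemma}

\begin{proof}
Set $N_r=N(1+p^e+\cdots+p^{e(r-1)})$. By induction, $f^{N_r}F^{er}(\eta)$ is a nonzero multiple of $\eta$. Since $f\eta=0$, it follows that $\nu_f(p^{er})=N_r$ for all $r\ge1$.
\end{proof}

\begin{lemma}\label{Once}
Let $p=6b+5$. If $i_1,i_2,l$ are nonnegative integers with $6i_1+4l\le p-1$ and $6i_2+4l\le p-1$, then
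\[
i_1+i_2+l\le2b+1,
\]
with equality only for $(i_1,i_2,l)=(b,b,1)$.
\end{lemma}

\begin{proof}
We always have $i_1,i_2\le b$, which settles the cases $l=0$ and $l=1$. If $l\ge2$, then $i_1,i_2\le b-\frac23(l-1)$. Hence $i_1+i_2+l\le 2b+1-\frac13(l-1)<2b+1$.
\end{proof}

\begin{proposition}\label{Key}
Adopt Setup \ref{Setup} over $B$, where $p=6b+5$ and $b\ge1$. Set $A=(p-2)(p+1)/2$ and $c=\CT(L^{(p+1)/2})\in B$.
\begin{enumerate}
\item There is $\epsilon\in\FF_p^\times$ such that $f^AF^2(\eta)=\epsilon c\,\eta$.
\item If $c=0$, then there are $\epsilon_r\in\FF_p^\times$ such that
\[
f^{A-1}F^2(\eta)=\sum_{r=0}^{\min\{4,b\}}\epsilon_r\left[\frac{\Lambda^{(p-1)/2+r}}{Y\,z^{1+6r}\,X^{9-2r}}\right].
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For $0\le N\le p-1$, the multinomial theorem expresses $f_L^N$ as a linear combination of the products
\begin{equation}\label{term}
y_1^{6i_1+4l}\,y_2^{6i_2+4l}\,z^{6j+4l}\,X^{6j+8k}\,\Lambda^k,\qquad i_1+i_2+l+j+k=N.
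\end{equation}
Since $N<p$, all of the coefficients lie in $\FF_p^\times$. Every monomial of $f^N-f_L^N$ has weight at least $N+2$.

We will multiply these products by classes of the form
\[
F\left[\frac{\Theta}{Y\,z^{d}\,X^{d'}}\right],
\]
where $\Theta$ is a Laurent polynomial in the $x_i$ that is homogeneous of degree zero. The result vanishes unless
\begin{equation}\label{constraints}
6i_1+4l\le p-1,\qquad 6i_2+4l\le p-1,\qquad 6j+4l\le pd-1,\qquad 6j+8k\le pd'-1.
\end{equation}
The first three inequalities come from the exponents of $y_1$, $y_2$, and $z$. For the last, note that in each resulting monomial, the average of the exponents of the $x_i$ is $6j+8k-pd'$.

\medskip
\emph{The first digit.} Set $a=3b+1=(p-3)/2$ and $\xi=f^aF(\eta)$. The class $F(\eta)$ has weight $-p/2$, and $a+2-p/2>-\frac12$. Hence $\xi=f_L^aF(\eta)$.

Apply \eqref{constraints} with $d=d'=1$. The last inequality gives $j+k\le b$, and Lemma \ref{Once} gives $i_1+i_2+l\le2b+1$. Since the five indices sum to $3b+1$, both bounds are attained. Therefore $(i_1,i_2,l)=(b,b,1)$ and $j=b-k$, and the last inequality becomes $k\le2$. It follows that
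\begin{equation}\label{first}
\xi=\sum_{k=0}^{\min\{2,b\}}\delta_k\,\xi_k,\qquad\text{where}\quad
\xi_k=\left[\frac{\Lambda^k}{Y\,z^{1+6k}\,X^{5-2k}}\right]\quad\text{and}\quad\delta_k\in\FF_p^\times .
\end{equation}
Each $\xi_k$ is homogeneous of weight $-\frac13-\frac{1+6k}{24}-\frac{5-2k}{8}=-1$.

\medskip
\emph{The second digit.} We have $A=pa+(p-1)$. Thus the two classes in the statement are $f^NF(\xi)$ for $N=p-1$ and $N=p-2$. In both cases $N+2-p>-\frac12$, so we may again replace $f$ by $f_L$.

Since $N\ge6b+3$, Lemma \ref{Once} shows that a product \eqref{term} can contribute only if $j+k\ge4b+2$. For $\xi_1$ and $\xi_2$ we have $d'\le3$, so \eqref{constraints} requires that $6(j+k)\le3p-1=18b+14$. This gives $j+k\le3b+2<4b+2$. Hence $\xi_1$ and $\xi_2$ contribute nothing, and
\[
f^NF(\xi)=\delta_0\,f_L^N\,F(\xi_0).
\]

For $\xi_0$ we have $d=1$ and $d'=5$. The last two inequalities in \eqref{constraints} give $j\le b$ and $6j+8k\le30b+24$. Consequently $8(j+k)\le 32b+24$, so that
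\begin{equation}\label{jk}
j+k\le4b+3,\quad\text{with equality only if } j=b \text{ and } k=3b+3=\tfrac{p+1}2 .
\end{equation}
When equality holds, the factor of the resulting term that involves the $x_i$ is $\Lambda^{(p+1)/2}/X$. A monomial of degree zero with no positive exponent equals $1$. Thus, in $E$, this factor may be replaced by $c/X$.

Suppose that $N=p-1=(2b+1)+(4b+3)$. Then equality holds both in Lemma \ref{Once} and in \eqref{jk}. Only one product contributes, and it yields $[c/(YzX)]=c\,\eta$. This proves (1).

Now suppose that $N=p-2$ and $c=0$. The terms with $j+k=4b+3$ vanish, by what we have just seen. For the remaining terms, $j+k=4b+2$ and $(i_1,i_2,l)=(b,b,1)$. Write $j=b-r$ and $k=3b+2+r=(p-1)/2+r$, where $0\le r\le b$. After multiplication by $F(\xi_0)$, the exponents of $Y$, $z$, and $X$ are $-1$, $-1-6r$, and $-9+2r$, respectively. The last inequality in \eqref{constraints} gives $r\le4$, and (2) follows.
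\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{Main}]
Suppose first that $p\equiv1\bmod3$, and set $N=(p-1)/2$. Every monomial of $f$ has weight at least $1$, so every term of $f^NF(\eta)$ has weight at least $-\frac12$. Hence this class is a multiple of $\eta$, and neither $(Yz)^4$ nor $g$ contributes to it. In the notation of \eqref{term}, the exponents of $y_1$, $y_2$, and $z$ force $i_1=i_2=j=(p-1)/6$, and then $k=0$. The corresponding multinomial coefficient is nonzero, so Lemma \ref{Periodic} gives (1).

From now on, suppose that $p\equiv2\bmod3$. Then $p=6b+5$ with $b\ge1$, and we use the notation of Proposition \ref{Key}. If $c\ne0$, then that proposition and Lemma \ref{Periodic} show that $\fpt(f)=A/(p^2-1)$. This is (2). If $c=0$, then $f^A\in\m^{[p^2]}$ by \eqref{translate}, and so $\fpt(f)\le A/p^2$. This is the inequality in (3).

It remains to prove equality under the additional hypothesis in (3). Set $\zeta=zf^{A-1}F^2(\eta)$. Multiplication by $z$ kills the summand with $r=0$ in Proposition \ref{Key}(2). Therefore
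\[
\zeta=\sum_{r=1}^{\min\{4,b\}}\epsilon_r\,\zeta_r,\qquad\text{where}\quad
\zeta_r=\left[\frac{\Lambda^{(p-1)/2+r}}{Y\,z^{6r}\,X^{9-2r}}\right].
\]
We claim that $f^{q-1}F^e(\zeta)\neq0$ for every $q=p^e$.

To see this, we use a second grading, given by
\[
\deg y_1=\deg y_2=2,\qquad \deg z=\frac16,\qquad \deg x_i=\frac1{2m}.
\]
Here $(zX)^6$ has degree $7$, and $X^8\Lambda$ has degree $8$. The other summands of $f_L$ have degree at least $12$. So does every monomial of $g$, because the degree of each variable is at least four times its weight. The class $\zeta_r$ has degree $r-13$. It follows that the component of $f^{q-1}F^e(\zeta)$ of degree $7(q-1)-12q$ is
\[
\epsilon_1\,(zX)^{6(q-1)}F^e(\zeta_1)=\epsilon_1\left[\frac{\big(\Lambda^{(p+1)/2}\big)^q}{Y^q\,z^6\,X^{q+6}}\right].
\]
By hypothesis, $\Lambda^{(p+1)/2}$ has a monomial whose exponents are all at most $1$. Its $q$-th power is a monomial of the numerator, and it gives a nonzero basis element of $E$. This proves the claim.

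Since $F^e(\zeta)=z^qf^{q(A-1)}F^{e+2}(\eta)$, the claim implies that $f^{qA-1}F^{e+2}(\eta)\ne0$. Thus $\nu_f(p^{e+2})\ge p^eA-1$ for all $e$, and $\fpt(f)\ge A/p^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Universal}]
By Lemma \ref{Narrow}, the sequence $(c_p)$ is represented by a narrow triple $(\alpha_1,\beta_1,H_1)$. Choose new variables $\sigma$ and $w$, and consider the narrow triple
\[
(\alpha,\beta,H)=(\alpha_1+\sigma^{-1},\ \beta_1+\sigma w,\ H_1+\sigma).
\]
Define $L$ by \eqref{defL}. Since the triple is narrow, every exponent in $L$ lies between $-4$ and $8$.

For $p\gg0$, Lemmas \ref{Half} and \ref{Sum} show that the constant term of $L^{(p+1)/2}$, taken in all variables other than $w$, is $c_p+w$. Hence $\CT(L^{(p+1)/2})=c_p$, and $w$ is a monomial of $L^{(p+1)/2}$. In particular, the additional hypothesis in Theorem \ref{Main}(3) holds.

Form $f_L$ as in Setup \ref{Setup}. Choose $N$ so large that $v^N$ has weight at least $3$ for each of the variables $v$ of that setup. The linear system spanned by $f_L$ and these powers has no base point other than the origin. By Bertini's theorem, there are integers $\gamma_v$ such that the zero set of $f_L+\sum_v\gamma_vv^N$ is smooth away from the origin. It is singular at the origin, since the polynomial has order at least $2$.

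Let $f$ be a nonzero rational multiple of this polynomial with integer coefficients. Theorem \ref{Main} gives the stated formula for $p\gg0$, and \eqref{limit} then shows that $\lct(f)=\frac12$.
\end{proof}

\section{Applications to point counts and Hasse--Witt matrices}

In this section, we show that $\cP$ contains the sequences needed for Theorems A and B.

\begin{proposition}\label{Counts}
If $Z$ is a scheme of finite type over $\ZZ$, then the sequence $\#Z(\FF_p)\bmod p$ belongs to $\cP$.
\end{proposition}

\begin{proof}
Stratify $Z$ by affine schemes, and then stratify each ambient affine space by tori. By Corollary \ref{Algebra}, we may assume that $Z$ is the closed subscheme of an $m$-dimensional split torus defined by Laurent polynomials $G_1,\dots,G_r$. Then
\[
\#Z(\FF_p)\equiv\sum_{t\in(\FF_p^\times)^m}\ \prod_{i=1}^r\big(1-G_i(t)^{p-1}\big)\pmod p.
\]
After expanding the product, it suffices to treat $\sum_tH(t)^{p-1}$ for a single Laurent polynomial $H$. The sum of a monomial over $(\FF_p^\times)^m$ is $(-1)^m$ if all of its exponents are divisible by $p-1$, and is zero otherwise. Therefore
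\[
\sum_{t\in(\FF_p^\times)^m}H(t)^{p-1}=(-1)^m\sum_j\CT\big((t^{-j})^p\,t^j\,H^{p-1}\big),
\]
where $j$ runs over the lattice points of the Newton polytope of $H$. This is a finite sum of elements of $\cP$.
\end{proof}

Theorem A follows from this proposition and Theorem \ref{Universal}.

Now let $V$ be a smooth, projective, geometrically connected variety over $\QQ$, and fix a basis of each $H^i(V,\cO_V)$. For $p\gg0$, this basis reduces to a basis of $H^i(V_p,\cO_{V_p})$. Let $M_{i,p}$ be the matrix of Frobenius in the reduced basis. These are the \emph{Hasse--Witt matrices} of $V$.

\begin{proposition}\label{Entries}
Each entry of $M_{i,p}$, regarded as a sequence indexed by $p$, belongs to $\cP$.
\end{proposition}

\begin{proof}
The case $i=0$ is trivial, so suppose that $1\le i\le\dim V$. Choose a smooth complete intersection $W\subseteq V$ of dimension $i$, defined over $\QQ$. By the weak Lefschetz theorem, $H^i(V,\cO_V)\to H^i(W,\cO_W)$ is injective. For $p\gg0$, its reduction is injective and commutes with Frobenius. After extending our basis, we may therefore replace $V$ by $W$, and assume that $i=\dim V$.

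By Serre duality, $M_{i,p}$ is now the transpose of the matrix of the Cartier operator on $H^0(V_p,\omega_{V_p})$, taken in the reduction of the dual basis $\omega_1,\dots,\omega_h$ of $H^0(V,\omega_V)$.

The variety $V$ is birational over $\QQ$ to a hypersurface. It therefore has a dense open subset $U$ that is isomorphic to a principal open subset of an affine hypersurface. After adding a variable, we can write $U$ as a smooth complete intersection $G_1=G_2=0$ in an affine space with coordinates $t$. Set $G=G_1G_2$. The residue $\omega_0$ of $dt/G$ generates $\omega_U$, so $\omega_a|_U=\beta_a\omega_0$ for some $\beta_a\in\QQ[t]$.

On top forms of affine space, the Cartier operator sends $\Phi\,dt$ to $C(\Phi)\,dt$, and it is given by the same formula in any system of local coordinates \cite[Section 1.3]{BK}. In particular, it sends $\beta\,dt/G$ to $C(\beta G^{p-1})\,dt/G$. Using local coordinates that include $G_1$ and $G_2$, we see that it commutes with the residue. Hence, on $U_p$, it is given by the familiar formula
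\begin{equation}\label{CartierCI}
\beta\,\omega_0\longmapsto C(\beta G^{p-1})\,\omega_0
\end{equation}
(see \cite{SV} for the case of plane curves).

The classes of $\beta_1,\dots,\beta_h$ in $\QQ[t]/(G_1,G_2)$ are linearly independent. By generic freeness, for a suitable integer $N$ they form part of a basis of $\ZZ[1/N][t]/(G_1,G_2)$ as a $\ZZ[1/N]$-module. Let $\lambda_1,\dots,\lambda_h$ be the corresponding coordinate functionals, viewed as linear forms on $\ZZ[1/N][t]$. By \eqref{CartierCI}, for $p\gg0$ the entries in question are
\[
\lambda_{a'}\big(C(\beta_aG^{p-1})\big),\qquad 1\le a,a'\le h.
\]
These belong to $\cP$ by Lemma \ref{CartierForm}.
\end{proof}

\begin{theorem}\label{HW}
Let $h_1,\dots,h_r$ be polynomials over $\QQ$ in the entries of the Hasse--Witt matrices of $V$. There is a polynomial $f$ with integer coefficients and an isolated singularity at the origin such that, for all large $p\equiv2\bmod3$, we have $\fpt(f_p)\neq\lct(f)$, and the following are equivalent.
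\begin{enumerate}
\item The prime $p$ divides the denominator of $\fpt(f_p)$.
\item The denominator of $\fpt(f_p)$ is a power of $p$.
\item All of $h_1,\dots,h_r$ vanish at $(M_{i,p})_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{Entries} and Corollary \ref{Algebra}, the values of each $h_j$ form a sequence in $\cP$. When $p\equiv2\bmod3$, the form $c^2+cc'+(c')^2$ has no nontrivial zero over $\FF_p$. Applying this form repeatedly, we obtain a single sequence in $\cP$ that vanishes at such a prime exactly when (3) holds. Now apply Theorem \ref{Universal} and Remark \ref{Expansions}.
\end{proof}

Theorem B is the case $r=1$ and $h_1=\prod_i\det M_{i,p}$.

\section{An application to $\m$-adic semicontinuity}\label{Madic}

For polynomials in $n$ variables, a perturbation by an element of $\m^N$ changes the $F$-pure threshold by at most $n/N$ \cite{BMS}. Combined with the ascending chain condition \cite{Sato}, this shows that, for fixed $f_p$ and $N\gg0$, such a perturbation cannot lower the threshold. We conclude by showing that, for one polynomial over $\ZZ$, the required $N$ can exceed $p$ for half of all primes.

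\begin{theorem}\label{Perturb}
There is a polynomial $f$ with integer coefficients, in ten variables, such that for every prime $p\ge11$ with $p\equiv2\bmod3$, some $g\in\m^p$ satisfies
\[
\fpt(f_p+g)\le\frac12-\frac1{2p}-\frac1{p^2}<\fpt(f_p).
\]
\end{theorem}

\begin{proof}
For $\theta\in\ZZ[\tau]$, define $L_\theta$ by \eqref{defL}, using
\[
\alpha=\tau+\sigma^{-1},\qquad \beta=1+\theta\sigma,\qquad H=1+\sigma.
\]
This is a Laurent polynomial in $\sigma,s,u$ with coefficients in $\ZZ[\tau]$, and its exponents lie between $-4$ and $4$. By Lemmas \ref{Half} and \ref{Sum},
\[
\CT_{\sigma,s,u}\big(L_\theta^{(p+1)/2}\big)=\tau^p+\theta\quad\text{in } \FF_p[\tau].
\]
We regard $f_{L_\theta}$ as a polynomial in the ten variables $\tau,y_1,y_2,z,x_1,\dots,x_6$, and let $\m$ be the ideal that they generate. Proposition \ref{Key} with $B=\FF_p[\tau]$, together with \eqref{translate}, gives
\[
f_{L_\theta}^A\equiv\epsilon\,(\tau^p+\theta)\,(YzX)^{p^2-1}\bmod\m^{[p^2]},
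\]
where $A=(p-2)(p+1)/2$ and $\epsilon\in\FF_p^\times$.

Set $f=f_{L_0}$, which does not depend on $p$. The congruence shows that $f_p^A\notin\m^{[p^2]}$, so $\fpt(f_p)>A/p^2$ by \eqref{criterion}. Now take $\theta=-\tau^p$, and let $g$ be the reduction of $f_{L_\theta}-f$. Then $g$ is divisible by $\tau^p$, and $(f_p+g)^A\in\m^{[p^2]}$. Hence $\fpt(f_p+g)\le A/p^2$.
\end{proof}

\end{document}
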